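# Array Folds with Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Array Folds Logic (AFL) of Daca, Henzinger and Kupriyanov counts over integer arrays and has a PSPACE-complete satisfiability problem. Its folds cannot compare the elements they traverse with one another, so it cannot say that an array is sorted. We let folds remember $k$ earlier elements and compare them by order, and we determine the complexity for every $k$. If $k\le 2$ and the remembered values obey a monotonicity rule like the one for AFL counters, satisfiability is still PSPACE-complete. This adds sortedness and running extrema to all of AFL. Without the rule, satisfiability is NEXPTIME-complete for $k=1$ and TOWER-complete for $k=2$. For $k\ge3$ it is undecidable, with or without the rule.

## 1 Introduction

Loops over arrays often count, and they often compare an element with an earlier one. Decidable array logics tend to support only one of these operations. Array Folds Logic [8] supports counting. Its main theorem is that satisfiability is PSPACE-complete, and its authors point out that it cannot express sortedness.

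The following loop removes duplicates from the sorted prefix of a nonempty array.

```
out[0] = a[0]; n = 1;
for (i = 1; i < size && a[i] >= a[i-1]; i++)
  if (a[i] > a[i-1]) out[n++] = a[i];
```

If a fold may refer to the previous element $\mathbf e_1$ as well as the current element $\mathbf e$, the final values of $i$ and $n$ are given by

$$(i,n)=\mathit{fold}_a\,(1,1)\,(\mathbf e>\mathbf e_1\Rightarrow \mathbf c_1{+}{+}\ \|\ \mathbf e=\mathbf e_1\Rightarrow \mathit{skip}).$$

This formula implies $n\le a[i-1]-a[0]+1$, which bounds the output buffer. The implication holds because the integers are discrete, so order and counting cannot be decided separately.

Our contributions are as follows.

**1.** We define logics $\mathrm{AFL}_k$ in which the folds over an array remember $k$ elements; $\mathrm{AFL}_0$ is AFL. We extend the PSPACE theorem of [8] to the *monotone* formulas of $\mathrm{AFL}_2$, which include the formula above.

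**2.** We locate the boundary of decidability and prove completeness in every decidable case. The numbers of arrays, folds and counters are unrestricted.

| memory $k$ | 0 | 1 | 2 | $\ge3$ |
|---|---|---|---|---|
| monotone formulas | PSPACE [8] | PSPACE | PSPACE | undecidable |
| all formulas | PSPACE [8] | NEXPTIME | TOWER | undecidable |

**3.** We extend the NP bound of [8], for a fixed number of folds per array, to monotone $\mathrm{AFL}_2$.

*Related work.* Sortedness is expressible in the quantified array logics of [5,12], which lack the counting of AFL. Other logics offer cardinalities [1], sums [20] or frequencies of data values [10], but no order comparisons between successive elements. Emptiness of automata with ordered registers is decidable in the absence of counting [2,22]. We know of no earlier decidability result for the combination studied here, where counts may be related arithmetically to the bounds on the elements.

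Several of our tools come from elsewhere. Linear constraints together with inequalities $x\le yz$ were shown decidable in [17] and NEXPTIME-complete by Cantone [6]. These systems embed in $\mathrm{AFL}_1$. Our upper bound uses the observation of [17] that a product of unbounded quantities outgrows a linear one. It needs an additional dimension argument, because we face exponentially many products.

For two registers we adapt the Kosaraju–Lambert–Mayr decomposition of vector addition systems. See [16] for dimension as a measure of progress, [11] for generalized transitions, and [4] for integer counters. Our lower bounds force many inequalities to be tight by fixing their sum, as in [6,7], and they iterate an amplifier of ratios, as in [7]. The undecidability proof uses comparisons between monotone counters, as in [13].

## 2 Array Folds Logic with Memory

### 2.1 Syntax

Below, $a,b$ are array variables, $x$ is an integer variable, $n$ is a binary constant, and ${\approx}\in\{<,\le,=,\ne,\ge,>\}$.

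$$
\begin{aligned}
T&::=n\mid x\mid T+T\mid a[T]\mid |a|\\
B&::=a=b\mid a=b\{T\leftarrow T\}\mid T\approx T\mid V=V\mid\neg B\mid B\wedge B\\
V&::=(T,\dots,T)\mid \mathit{fold}_a\,V\,(\mathit{grd}\Rightarrow \mathit{upd}\ \|\cdots\|\ \mathit{grd}\Rightarrow \mathit{upd})\\
D&::=\mathbf e\mid\mathbf e_j\mid\mathbf r_j\\
\mathit{grd}&::=D\approx D\mid D\approx T\mid \mathbf i\approx T\mid\mathbf c_j\approx T\mid\mathbf s\approx n\mid \mathit{grd}\wedge \mathit{grd}\\
\mathit{upd}&::=\mathbf c_j\mathrel{+{=}}n\mid\mathbf s\leftarrow n\mid\mathbf r_j\leftarrow\mathbf e\mid \mathit{skip}\mid \mathit{break}\mid \mathit{upd};\mathit{upd}
\end{aligned}
$$

The new symbols are the *look-back values* $\mathbf e_j$, for $j\ge1$, and the *registers* $\mathbf r_j$.

We keep the restrictions of [8]. The guards of a fold are mutually exclusive, and a branch updates each variable at most once. The branches induce a control graph on the values of $\mathbf s$. Within each strongly connected component of this graph, or *component* for short, each counter never decreases or never increases.

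Link two array variables if they occur in the same array equality, and call the resulting connected sets *classes*. The *memory* of a class is the largest $j$ such that a fold over it uses $\mathbf e_j$ (zero if there is none), plus the total number of registers of these folds. Thus look-back is shared by all folds. The logic $\mathrm{AFL}_k$ consists of the formulas in which every class has memory at most $k$.

A formula is *monotone* if it uses no $\mathbf e_j$ with $j\ge2$ and every component satisfies two conditions:

1. For each register $\mathbf r$, the branches of the component that load $\mathbf r$ all contain one of the guards $\mathbf e>\mathbf r$, $\mathbf e\ge\mathbf r$, $\mathbf e=\mathbf r$, or all contain one of $\mathbf e<\mathbf r$, $\mathbf e\le\mathbf r$, $\mathbf e=\mathbf r$.
2. If a branch of the component mentions $\mathbf e_1$, the same holds for $\mathbf e_1$, regarded as a register that every branch loads.

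### 2.2 Semantics

Arrays are finite integer sequences. A read outside an array returns $0$, and a write outside it has no effect.

The vector argument of a fold initializes its index $\mathbf i$, its counters and its registers. The state $\mathbf s$ starts at $0$. In each step $\mathbf e=a[\mathbf i]$ and $\mathbf e_j=a[\mathbf i-j]$; the enabled branch is executed and $\mathbf i$ is incremented. The fold returns its current vector when $\mathbf i$ is out of range, no branch is enabled, or the enabled branch contains $\mathit{break}$.

A model is *bounded by* $X$ if its integer variables, array lengths and entries have absolute value at most $X$.

### 2.3 Expressive Power

Every AFL formula is monotone. So are the following properties of a nonempty array.

1. **Sortedness:** $\mathit{fold}_a\,(1)\,(\mathbf e\ge\mathbf e_1\Rightarrow \mathit{skip})=(|a|)$.
2. **Distinct values:** a sorted array has exactly $n$ distinct values. This is the formula of Section 1 with $i=|a|$.
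3. **Unimodality:** the array rises and then falls. Use one state for each phase.
4. **Records:** the running minimum and the running maximum change equally often. Use two registers and two counters.

## 3 Motivating Example

The first pass of a natural merge sort counts ascending runs. For strictly ascending runs with entries in $[1,y]$, it is summarized by

$$\mathit{fold}_a\,(0,1)\,(\mathbf e_1<\mathbf e\le y\Rightarrow \mathit{skip}\ \|\ 1\le\mathbf e\le\mathbf e_1\Rightarrow\mathbf c_1{+}{+})=(|a|,n).$$

This formula lies in $\mathrm{AFL}_1$ and is not monotone. Each run has at most $y$ entries. For positive $x,y,z$, its conjunction with $|a|=x$ and $n\le z$ is therefore satisfiable exactly when $x\le yz$.

So one remembered element already defines relations outside Presburger arithmetic. The method of [8], which describes folds by Presburger formulas, cannot cover them.

## 4 Complexity

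We write $\mathrm{tow}(0)=1$ and $\mathrm{tow}(i+1)=2^{\mathrm{tow}(i)}$. TOWER is the class of problems decidable in time $\mathrm{tow}(f(n))$ for an elementary $f$; its complete problems are defined by elementary reductions [21]. A *linear set* consists of a base vector plus all $\mathbb N$-combinations of finitely many periods. We use three known results.

**Fact 1** [19]. Let the integer system $Cz=b$ have $r$ rows, at most $a$ unknowns, and entries of absolute value at most $a$, where $a\ge2$. Every solution over $\mathbb N$ is the sum of one solution and some solutions of $Cz=0$, all over $\mathbb N$ and with entries at most $a^{3r}$.

**Fact 2** [9]. An $\mathbb N$-combination of vectors in $[-a,a]^d\cap\mathbb Z^d$ is an $\mathbb N$-combination of at most $2d\log_2(4da)$ of them.

**Fact 3** [3]. A one-counter automaton with $N$ states over an alphabet $\Sigma$ has the same Parikh image as a finite automaton with $O(|\Sigma|N^{O(\log N)})$ states.

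The following consequence is standard; compare [14].

**Lemma 1.** *Consider a graph with at most $N$ vertices and edge labels in $\{0,1\}^d$. The label sums of the paths between two given vertices form a union of linear sets, each with entries $N^{O(1)}$ and $O(d\log(dN))$ periods.*

*Proof.* Remove simple cycles from a path, keeping one occurrence of each visited vertex, until its length is $O(N^2)$. Each removed cycle can be reinserted any number of times. Apply Fact 2 to the removed cycles. ∎

**Definition 1.** An *order machine* has finitely many states, $k$ registers, integer parameters $x=(x_1,\dots,x_m)$, a vector of *tallies* $y\in\mathbb N^d$, and a linear system $\Psi(x,y)$. A transition chooses an integer input $e$ satisfying its guard, which is a conjunction of comparisons among $e$, the registers and the parameters. It loads $e$ into at most one register and adds a vector in $\{0,1\}^d$ to $y$, which starts at zero.

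A run *accepts* if it leads from the initial to the final state, all registers hold a distinguished parameter at both ends, and $\Psi$ holds at the end. A run is *monotone* if each register never increases or never decreases along it.

The machine has *scale* $n$ if $m$, $d$ and the bit size of $\Psi$ are at most $n$, and it has at most $2^n$ states and transitions. It is *normal* if:

- **(N1)** $\Psi$ consists of equations. It implies that $x_1<\dots<x_m$ and that $x_1$ is the difference of two given tallies.
- **(N2)** Every guard confines $e$ between two parameters.
- **(N3)** Some parameters are *visible*, including the distinguished one and all those in guards. The system $\Psi$ forces the parameters to be exactly the integers within distance $2$ of a visible one.

**Lemma 2.** *Fix $k$. For $\phi\in\mathrm{AFL}_k$ there is a family of normal $k$-register machines of polynomial scale, whose members can be guessed in exponential time, such that $\phi$ is satisfiable iff some member has an accepting run. An accepting run with all $|x_j|\le X$ yields a model bounded by $X$. If $\phi$ is monotone, every run is a concatenation of polynomially many monotone runs.*

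*Proof.* Name every integer subterm, and every input and output of a fold, by a variable. Guess the truth values of the array equalities. Replace a false one by the statement that its sides differ in length or at a fresh position. The true ones divide the arrays into groups, each within a class. The arrays of a group have equal length and agree outside the written positions.

Given a model and a group, call a position *special* if

- it is read, written, or one of the $k$ positions after a written one;
- a fold starts or stops there; or
- the step of a fold there leaves a component, or changes the sign of $c-T$ for a guard $c\approx T$ on a counter or the index.

Counters are monotone within components, so there are polynomially many special positions. The other positions form polynomially many intervals, called *segments*.

Guess the sequence of special positions and segments, and what happens at each special position. At each border, guess the active folds, their states, and the signs of the differences $c-T$. Introduce variables for the entries at special positions. At each border, also introduce variables for the position, counters, registers and look-back values. Everything except the segments is now a quantifier-free Presburger condition. Guess a conjunction of literals that implies it, and put this in $\Psi$. All variables become parameters.

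In a segment, the arrays of the group agree, and so do their look-back values. The active folds stay in their components, and their counter and index guards have fixed truth values. Conversely, imposing the guessed signs at both borders guarantees them in between, by monotonicity.

A segment is therefore simulated by the product of the active components. The machine loads the left border values, generates the entries, and compares its registers with the right border values. It tallies the entries and the uses of each branch, and $\Psi$ relates these tallies to the border positions and counters. Look-back values are stored cyclically. Simultaneous loads are performed one after another, by reading inputs equal to the first loaded register. We chain the machines of all segments of all groups.

If $\phi$ is monotone, each register is monotone in a segment. So is $\mathbf e_1$, if an active component mentions it. If none does, we make the last position of the segment special and do not store $\mathbf e_1$ in the rest. Its value is needed neither there nor at that last position.

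Finally, add two parameters that bound all inputs. Declare all parameters visible and add their neighbours at distances $1$ and $2$. Guess the order of the parameters and identify equal ones. Loops at the final state supply tallies for slack variables and for $x_1$. ∎

**Lemma 3.** *Take a two-register machine of scale $n$ and states $q,q'$. Consider the tuples $(x,r,r',y)$ for which a monotone run leads from $(q,r)$ to $(q',r')$ with tally $y$. They form a union of projections of integer solution sets of linear systems, each of bit size polynomial in $n$.*

*Proof.* The *profile* of a register $r_i$ lists the signs of $r_i-x_j-c$ for all $j$ and $c\in\{-1,0,1\}$. A monotone run consists of $O(m)$ single transitions and $O(m)$ parts with constant profiles. Single transitions are described directly by linear constraints.

For a part, fix the directions of the registers, their profiles, and the signs of all $x_i-x_j-c$. Impose these signs by linear constraints at both ends; they then hold throughout. We simulate the part by a one-counter automaton that holds $r_1-r_2$, with its sign in the state. It emits letters for the tallies, for each unit move of each register, and for the unit steps that set up the initial difference.

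In a transition without a load, the input equals a register or parameter, or lies in an open interval delimited by these. Whether such an input exists depends only on the fixed signs and the signs of $r_1-r_2-c$. The automaton can test these.

To load a register, the automaton moves it by any number of unit steps in its direction. The guard is then determined by the fixed signs, the sign of $r_1-r_2$ before and after, and whether the register moved.

By Fact 3 and Lemma 1, the Parikh image of this automaton is a union of linear sets of polynomial bit size. Linear equations relate it to $r,r',y$. ∎

**Lemma 4 (Small model property).** *There is a polynomial $p$ such that a satisfiable formula $\phi$ of size $n$ has a model bounded by*

- *(a) $2^{p(n)}$, if $\phi$ is a monotone formula of $\mathrm{AFL}_2$;*
- *(b) $2^{2^{p(n)}}$, if $\phi\in\mathrm{AFL}_1$;*
- *(c) $\mathrm{tow}(p(n))$, if $\phi\in\mathrm{AFL}_2$.*

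*Proof.* For (a), take an accepting run from Lemma 2 and cut it into polynomially many monotone runs. For each of them choose a system from Lemma 3 that it satisfies. Together with $\Psi$ and the conditions at the two ends, these form a solvable system of polynomial size, every solution of which gives an accepting run. Fact 1 gives an exponentially bounded solution.

Parts (b) and (c) are proved in Appendices A and B. ∎

**Theorem 1.** *Satisfiability is*

- *(a) PSPACE-complete for the monotone formulas of $\mathrm{AFL}_k$, for each $k\le2$;*
- *(b) NEXPTIME-complete for $\mathrm{AFL}_1$;*
- *(c) TOWER-complete for $\mathrm{AFL}_2$.*

*The lower bounds hold without registers.*

*Proof of (a). Membership.* Guess the integer variables and the values of all subterms, which have polynomially many bits by Lemma 4(a). Generate the arrays of each class together from left to right, checking reads and equalities and simulating the folds. This takes polynomial space.

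*Hardness* holds already for AFL [8].

*Proof of (b). Membership* is proved in Appendix A.3.

*Hardness.* This follows from Section 3 and [6]. We also give a direct proof, which, like [6], encodes a truth table by residues. We reduce from succinct 3-SAT [18], where a circuit describes $2^\ell$ clauses. Let a number $u$ encode the assignment in which variable $i$ is true iff the $i$-th prime divides $u$.

Consider a nondeterministic polynomial-space machine that works in $S=3\cdot2^\ell$ rounds, one per literal occurrence. In a round it computes the relevant prime and makes an arbitrary number $u$ of ticks, counting them modulo that prime to evaluate the literal. It accepts if each clause receives a true literal. Using a clock, we make a round last exactly $\alpha+\beta u$ steps, with $\alpha,\beta\ge1$ independent of the round. The instance is satisfiable iff there is an accepting computation whose rounds have equal length.

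Write a computation as a list of fixed-length configurations, with a letter $\#$ closing each round. The accepting computations form the intersection of polynomially many deterministic finite automata of polynomial size [15].

Encode the $\sigma$-th letter of the alphabet by $\sigma$ equal entries in $[1,G]$, where $G$ is a variable. The value must fall after $\#$ and rise after every other letter, and a dummy entry ends the array. One fold per automaton, using $\mathbf e_1$, decodes and checks the word. A round has at most $G$ letters, so requiring $SG$ letters in total forces the rounds to have equal length. Conversely, if they have equal length $G$, give the $i$-th letter of each round the value $i$. The product $SG$ is expressed by repeated doubling.

*Proof of (c). Membership.* Search through all models within the bound of Lemma 4(c).

*Hardness.* We represent two counters $c_1,c_2$ modulo a variable $G\ge2$ by the even and the odd positions of an array. Both start at $0$. The guard $\mathbf e=\mathbf e_2$ keeps a counter unchanged. An *increment* is either $\mathbf e_2<\mathbf e<G$ or a *wrap*, $\mathbf e_2=G-1\wedge\mathbf e=0$.

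One fold can run any deterministic program that increments the counters and compares them with terms. It counts all increments in $I$ and the wraps in $W$. We require the program to halt with both counters zero. A lap of a counter contains at most $G$ increments, so

$$I\le GW,\quad\text{with equality iff every increment adds exactly }1\text{ modulo }G.\tag{1}$$

The subroutine *Double* is:

```
while c1 != 0: increment c1 and c2
while c2 != 0: increment c2 once and c1 twice
```

With exact increments it maps $(v,0)$ to $(2v\bmod G,0)$. The counter $c_1$ wraps in the second loop iff $2v\ge G$; we call this an overflow. If $0<2v<G$, there are exactly two wraps.

We construct formulas $S_i(x,z)$, with fresh auxiliary variables, that express $x=\mathrm{tow}(i)\,z$ for $z\ge1$. Let $S_0(x,z)$ be $x=z$. For $S_{i+1}(x,z)$ use the following program:

1. Increment $c_1$ until it equals $z$.
2. Repeat *Double*, failing on overflow, until $c_1=x$.
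3. Increment $c_1$ until it wraps.

Add the constraints

$$S_i(K,1)\wedge S_i(w,G)\wedge W=2K+1\wedge I=2w+G.$$

They imply $I=GW$, so the increments are exact by (1). The number of wraps shows that *Double* ran $K=\mathrm{tow}(i)$ times, and hence $x=2^Kz$. Conversely, if $x=2^Kz$, then $G=x+1$ gives a model. The formula $S_i$ has size $2^{O(i)}$.

Now take any program that makes at least one lap, and impose $S_{h+1}(G,1)$ and $S_{h+1}(I,W)$. Its increments are exact, and $c_1$ is a queue of $\mathrm{tow}(h)$ bits. *Double* removes and reveals the leading bit, and an optional increment sets the new last bit. By rotating this queue, a finite control simulates a Turing machine in space $\Omega(\mathrm{tow}(h))$. On acceptance it increments both counters to zero. For any problem in TOWER an elementary $h$ suffices, so the reduction is elementary. ∎

### 4.1 Undecidable Extensions

**Theorem 2.** *Satisfiability for $\mathrm{AFL}_3$ is undecidable with a single fold. This holds both for formulas without registers and for monotone formulas.*

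*Proof.* The residues of positions modulo $3$ give three tracks $t_0,t_1,t_2$, which start at $0$. Each branch requires $\mathbf e=\mathbf e_3$ or $\mathbf e>\mathbf e_3$, and a counter counts the rises. Require this count to equal the sum of the last three entries. Then every rise is by exactly $1$.

The differences $t_1-t_0$ and $t_2-t_0$ now simulate the counters of a Minsky machine. Raising $t_1$ increments the first, raising $t_0$ and $t_2$ decrements it, and comparing $t_1$ with $t_0$ tests it for zero. The second is symmetric. A further counter records that the halting state was reached. Keeping the three tracks in three registers instead gives a monotone formula. ∎

## 5 Decision Procedure

For monotone formulas, our proofs give a reduction to existential Presburger arithmetic. It is polynomial when the number of folds per class is fixed.

**Corollary 1.** *For fixed $f$, satisfiability of monotone $\mathrm{AFL}_2$ formulas with at most $f$ folds per class is NP-complete.*

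*Proof.* The products in Lemma 2 have polynomial size, so the machine can be guessed in polynomial time. Guess also the states, directions and signs that describe the decomposition of its run in Lemmas 2 and 3. The resulting one-counter automata have polynomial size. The Parikh image of a context-free grammar has an existential Presburger definition computable in polynomial time [23]. It remains to solve one existential Presburger formula of polynomial size. Hardness holds without folds. ∎

## 6 Conclusion and Future Work

Counting folds can compare remembered elements decidably exactly when they remember at most two. Under the monotonicity rule, the extension keeps both complexity bounds of [8]. We have not implemented the procedures. The fragment of Corollary 1 is the natural candidate, because it needs only a Presburger solver.

## Appendix A. Proof of Lemma 4(b)

Fix a normal one-register machine of scale $n$. Here *exponential* means $2^{n^{O(1)}}$. *Gap* $j$ is the set of integers strictly between $x_j$ and $x_{j+1}$. The *location* of a value is the parameter it equals or the gap that contains it.

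### A.1 Blocks

Guess which gaps are nonempty, and let such a gap have $g_j+1$ elements. By (N1), acceptance takes the form $Ag+By=b$, with $D\le n$ rows.

Form a graph whose vertices record the machine state, the location of the register, and the direction of its last move within the current gap, if any. By (N3), the location determines whether a transition without a load is possible. The guard of a loading transition is determined by the two locations and the direction of the move.

An edge that stays in gap $j$ and keeps the direction is *inner*, of *colour* $j$. It has weight $1$ if the register moves, and weight $0$ otherwise. A move that sets or reverses the direction is split into a *cut* followed by an inner edge of weight $1$. All other edges are cuts. We add a tally that counts all edges. The cuts divide a path into possibly empty *blocks* of inner edges. Empty blocks outside the gaps impose no condition.

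A path comes from a run iff each block of colour $j$ has weight at most $g_j$. Necessity is clear. For sufficiency, note that during a stay in a gap the blocks of positive weight alternate in direction. Start each ascending block at the bottom of the gap, move by unit steps, and jump to the top with its last move. Treat descending blocks symmetrically.

Call $(g,\rho)$ a *witness* if $\rho$ is such a path from the initial to the final vertex and $Ag+By=b$.

By Lemma 1, the vectors (tally, weight) of the blocks between two vertices form a union of linear sets with polynomially many periods and entries at most some exponential $N$. A *type* is one of these linear sets together with its two endpoints. There are exponentially many types.

Put $M=N!$. A *packet* consists of $M/w$ copies of a period of weight $w>0$, or of one copy of a period of weight $0$.

### A.2 Small witnesses

**Claim.** *There is an exponential $E$ with the following property. Let $K\ge M$, and let $(g,\rho)$ be a witness with $g_j\le K$ for all $j$ in a set $J$. Then either $g_j\le K^E$ for some $j\notin J$, or some witness has all gaps and tallies at most $K^E$.*

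Start with $J=\emptyset$ and $K=M$, and apply the claim at most $m+1$ times. This gives a witness bounded by $M^{E^{m+1}}$, which is doubly exponential. By (N1) and Lemma 2, Lemma 4(b) follows.

*Proof of the claim.* Write each block as a *core* plus packets. If its colour is outside $J$, remove as many packets as possible. Otherwise remove only those of weight $0$. Cores have entries $K^{O(1)}$.

For $j\notin J$, let $w_j$ be the largest weight of a core of colour $j$, or $0$ if there is none. Write $g_j=s_j+Mh_j$ with $w_j\le s_j<w_j+M$. A core of weight $w$ then has room for exactly $h_j+\lfloor(s_j-w)/M\rfloor$ packets of weight $M$.

Replace each block by one edge labelled with its type and core. Use two copies of each vertex, so that blocks and cuts alternate. Remove simple cycles until a path of exponential length remains that still contains every vertex and type that occurred. Let $\mu_c$ count the removed copies of the cycle $c$. Let $\lambda$ count the packets of each occurring type and period. Then $(h,\mu,\lambda)$ satisfies a system

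$$\sum_c\mu_cv_c+C\lambda+A'h=b',\tag{2}$$

$$\Lambda_t(\lambda)\le n_t(\mu)\,h_{j(t)}+\kappa_t(\mu)\qquad\text{for each type }t\text{ of colour }j(t)\notin J.\tag{3}$$

Here (2) is acceptance and has $D$ rows. The form $\Lambda_t$ counts the packets of type $t$ and weight $M$. The function $n_t$ counts the cores of type $t$, and $\kappa_t$ sums their terms $\lfloor(s_j-w)/M\rfloor$. Both are affine with nonnegative coefficients, and involve only cycles containing $t$. Conversely, every solution over $\mathbb N$ gives a witness: insert the cycles and distribute the packets.

Let $r$ be the total number of rows; it is exponential. The number $r$, the number of unknowns and all coefficients are at most $\theta_0=K^{E_0}$, for some exponential $E_0$. Put $\theta_{i+1}=\theta_i^{12r+1}$. If some $h_j<\theta_{D+1}$, the first alternative of the claim holds. Assume otherwise.

The spaces $W_i=\operatorname{span}\{v_c:\mu_c\ge\theta_i\}\subseteq\mathbb Q^D$ decrease, so $W_i=W_{i+1}$ for some $i\le D$. Call $c$ *frequent* if $\mu_c\ge\theta_i$, and *very frequent* if $\mu_c\ge\theta_{i+1}$.

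Fix the multiplicities of the cycles that are not frequent. Drop (3) for every type that occurs in a frequent cycle. What remains is linear, and frequent cycles occur only in (2). After adding slack variables, Fact 1 applies with the bound $\Delta=\theta_i^{12r}<\theta_{i+1}$. It gives a solution $z^0$ with entries at most $\Delta$. Decomposing our original solution also gives a nonnegative homogeneous solution $u$, with entries at most $\Delta^2$, that is positive on every $h_j$ and every very frequent cycle.

Since $W_i=W_{i+1}$, Cramer's rule gives integers $1\le\delta\le\Delta$ and $|\alpha_c|\le\Delta$ with

$$\delta\sum_{c\text{ frequent}}v_c=\sum_{c\text{ very frequent}}\alpha_cv_c.$$

Hence $u'=\Delta u+\delta\mathbf 1_{\text{frequent}}-\alpha$ is a nonnegative homogeneous solution with entries at most $\Delta^4$. It is positive on every $h_j$ and on *every* frequent cycle.

Consider $z^0+\tau u'$. In each dropped inequality, the left side is at most $2\tau\Delta^5$ and the right side is at least $\tau^2$. So $\tau=\Delta^6$ gives a solution of (2) and (3). The resulting witness is bounded by $K^E$ for an exponential $E$. ∎

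### A.3 Membership in NEXPTIME

Take a doubly exponentially bounded witness. For each pair of endpoints, apply Fact 2 to the vectors (tally, $1$) of its blocks. We may thus assume that only exponentially many different blocks occur, without changing the number of blocks or their total tally.

The algorithm guesses the machine, $g$, and the edge multiplicities of each of these blocks. It also guesses how often each block and each cut occurs. This takes exponentially many bits. It checks the weights, the acceptance equations, and Euler's conditions for each block and for the whole alternating path. All checks take exponential time. ∎

## Appendix B. Proof of Lemma 4(c)

We first reduce two registers to a single pebble whose moves are given by linear sets. We then bound the runs of the pebble.

### B.1 Pebble systems

A *pebble system* has finitely many states, each with a colour in $\{0,\dots,m\}$. The initial and final states have colour $0$. Given $g\in\mathbb N^m$, and putting $g_0=0$, a configuration is a triple $(q,L,R)$ with $L,R\in\mathbb N$ and $L+R=g_j$, where $j$ is the colour of $q$.

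A transition from $q$ to $q'$ is a linear set of nonnegative vectors $(g,L,R,L',R',y)$. Each vector leads from the configuration $(q,L,R)$ to the configuration $(q',L',R')$ with tally $y$. For every $j\ge1$, the periods must include two *stretches*. One adds $1$ to $g_j$ and to those of $L,L'$ whose state has colour $j$. The other does the same with $R,R'$.

A run uses one $g$ throughout. It accepts if it leads from the initial to the final state and its total tally satisfies $Ag+By=b$. Sizes are measured with numbers in unary.

A transition is *tied* if its ends have the same nonzero colour, and *free* otherwise. A *step* is a transition with multiplicities for its periods. The *progress* of a tied step or period is $L'-L$. Stretches give the following property.

**Replay.** A step can be played, with the same tally, whenever $g$ and the starting values $L,R$ are at least its own. A tied step keeps its progress. A free step may end in any configuration whose $L',R'$ are at least its own.

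**Lemma 5.** *For a normal two-register machine of scale $n$, put $g_j=x_{j+1}-x_j$. There is a pebble system of size elementary in $n$, with at most $n$ nonzero colours and at most $n$ acceptance rows, whose accepting runs have the same pairs $(g,y)$.*

*Proof.* Call a machine configuration *tight* if a register is within distance $2$ of the other register or of a visible parameter. The first and last configurations of an accepting run are tight. Among the accepting runs with given parameters and transitions, choose one that maximizes the total distance moved by the registers. It exists by (N2).

Suppose a register rises to $v$, stays there for a while, and then falls, and that no configuration of this plateau is tight. Raise the plateau to $v+1$. In the transitions into and within it, replace an input $v$ by $v+1$ and an input $v+1$ by $v+2$. Neither input is loaded into the other register. All comparisons are preserved and the distance increases, a contradiction. Valleys are symmetric. So the run is monotone between consecutive tight configurations.

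By (N3), in a tight configuration the register values that are not parameters lie in one gap and differ by at most $2$. A pebble state records the machine state, the two locations, and the difference of the registers if both lie in a gap. Its colour is $j$ if a register lies in gap $j$, and $0$ if both hold parameters. For the least register value $v$ in gap $j$, put $L=v-x_j$ and $R=x_{j+1}-v$.

Between two pebble states, allow all vectors that come from monotone runs with arbitrary increasing parameters. By Lemma 3 and Fact 1, they form a union of linear sets of elementary size. Strictly increasing maps of $\mathbb Z$ preserve monotone runs. Adding $1$ to all integers above $x_j$, or to all integers from $x_{j+1}$ on, shows that the union is closed under both stretches. We may therefore add these as periods. Runs are invariant under translation, so pebble steps can be concatenated into a machine run. By (N1), $\Psi$ takes the form $Ag+By=b$. ∎

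Write $\exp^h$ for $h$-fold exponentiation. Lemma 4(c) follows from Lemmas 2 and 5 and the next lemma.

**Lemma 6.** *Suppose a pebble system of size $N$, with $m$ nonzero colours and $D$ acceptance rows, has an accepting run. Then it has one in which $g$ and $y$ are bounded by $\exp^{O((m+1)(D+1))}(N)$.*

We shall find $\Theta=\exp^{O(D+1)}(N)$ such that, if an accepting run $\rho$ has $g_j>\Theta$ for all $j\ge1$, then some accepting run has $g$ and $y$ bounded by $\Theta$.

This proves the lemma by induction on $m$. If instead some $g_j\le\Theta$, restrict the transitions to that value of $g_j$, record $L$ in the states of colour $j$, and give these states colour $0$. The other stretches survive. The new system has one colour fewer and size elementary in $\Theta$.

### B.2 Decomposing a run

Fix $\rho$, including the multiplicities in its steps. A *piece* is a factor that begins and ends with two distinct occurrences of one transition, its *border transition*. The transitions of a piece form a strongly connected graph. The piece is *free* if its border transition is free, and *tied* if all its transitions are tied. The *generators* of a tied piece are its simple cycles, taken with base vectors, and its periods other than stretches.

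A *plan* cuts $\rho$ into single steps, free pieces and tied pieces. Each part has its own copy of the states and transitions it uses, which we may refine. In particular, to *absorb* a period is to move its copies into the bases, making one transition for each multiplicity that occurs. Transitions of pieces will always keep the stretches required of them.

A plan has a linear system with these nonnegative unknowns:

- $g$, and the values $L,R$ at each cut;
- for each single step, the multiplicities of its periods;
- for each piece, the number of uses of each transition and the total multiplicity of each period other than the stretches.

Its equations say that:

- $L+R=g_j$ at each cut of colour $j$;
- each single step agrees with $g$ and with the adjacent cuts;
- the counts of each piece satisfy the flow equations of a walk from its entry to its exit;
- the total progress of a tied piece is the difference of $L$ between its ends.

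Further equations may fix unknowns of cuts and single steps. Acceptance is not part of the system. The run $\rho$ supplies a solution, called the *actual* one.

Let $C$ be the cone of nonnegative rational solutions of the homogeneous system. An unknown is *bounded* if it vanishes on $C$. Let $\Phi$ be the linear part of $Ag+By$, as a function of the unknowns.

We refine the plan in rounds. Within a round, *small* means bounded by a fixed elementary function of the size of the current plan. By Fact 1, an unknown or a difference of unknowns that vanishes on $C$ has a small actual value.

**Step 1: split.** Split each factor that is not a single step; initially this is all of $\rho$. Take its first free transition, cut out the factor from there to the last occurrence of that transition, and continue after it. Treat the remaining factors, which are tied, in the same way, using all transitions. This gives a small number of pieces and single steps.

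For a tied piece of size $s$, put $H=10s^3$. If $L<H$ throughout the piece, *pin* $L$ as follows. Record $L$ in the states, absorb the periods with nonzero $L$ or $L'$, and give the states colour $0$. At both ends, insert a single step with zero tally that converts between the two representations; it has every stretch except the one that raises $L$. Then split again, which yields only free pieces and single steps. Pin $R$ likewise if $R<H$ throughout.

**Step 2: remove stuck pieces.** A tied piece is *stuck* if its total progress vanishes on $C$ and it does not have generators of both positive and negative progress.

The progress of any factor of a piece is that of a simple path plus a sum of generators. In a stuck piece the actual total progress is small. Hence the periods of nonzero progress are used a small number of times, and $L-L_{\rm entry}$ is small throughout.

Treat all stuck pieces simultaneously. If $L$ or $R$ is bounded at the entry, pin it. Otherwise record $L-L_{\rm entry}$ in the states, absorb the periods of nonzero progress, and split. Call the resulting tied pieces *still*. All their generators have progress $0$.

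Every element of the old cone gives an element of the new cone with the same values outside the stuck pieces. Indeed, give each new cut of nonzero colour the values $L,R$ of the old entry. Let the stretches of the new single steps supply $g,L,R$, and set all other new unknowns to zero. It follows that:

> (∗) Every tied piece is of one of two kinds. Either it is still, and $L,R$ are unbounded at both its ends. Or it is not stuck, and each of $L,R$ is at least $H$ somewhere in its actual run.

**Step 3: test acceptance.** Put $C_0=C\cap\ker\Phi$. If every unknown that vanishes on $C_0$ also vanishes on $C$, stop.

Otherwise let $Z$ be the set of unknowns that vanish on $C_0$. Their actual values are small, by Fact 1 applied to the system together with acceptance. Fix those that belong to cuts and single steps. In each piece, make every step that uses a transition or period from $Z$ a single step, and fix in it the multiplicities of the periods from $Z$. Delete these periods from the other steps of the piece. Start a new round with the remaining factors.

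**Termination.** Let $F$ consist of the elements of $C$ that vanish on $Z$. Choose $z^*\in C_0$ positive outside $Z$. For $z\in F$ and large $\kappa$ we have $\kappa z^*-z\in F$, so $\Phi(F)$ is a vector space.

This space does not contain $\Phi(C)$. Otherwise, an element of $C$ of maximal support plus a suitable element of $F$ would lie in $C_0$, and we would have stopped.

Now take a homogeneous solution of the next round's system, and add up its counts within each old piece. Circulations add up to a circulation. Progress adds up as well, and pinned factors contribute zero. So we obtain an element of $C$ with the same value of $\Phi$. By Step 3, it lies in $F$.

Thus $\dim\operatorname{span}\Phi(C)$ drops from each round to the next, and there are at most $D+1$ rounds. All small numbers, including those in B.3, are therefore below some $\Theta=\exp^{O(D+1)}(N)$ that does not depend on $\rho$.

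### B.3 Building a small run

Consider the final plan. Fact 1 gives a small solution $z^0$ that satisfies acceptance and agrees with the actual solution on the bounded unknowns. It also gives a small integer vector $z\in C_0$ that is positive on all unbounded unknowns. Every $g_j$ is unbounded, since its actual value exceeds $\Theta$.

The unknowns of every piece are unbounded too. Consider the sum of all its simple cycles and non-stretch periods.

- For a free or still piece, this vector lies in $C$.
- If the piece has generators of both signs, add a multiple of one to cancel the progress.
- Otherwise, by (∗), some element of $C$ gives the piece nonzero progress. Replace its counts in this piece by the positive multiple of our sum that has the same progress.

Replacing $z^0$ by $z^0+3z$, we may assume that it uses each transition of each piece at least three times. We show that $z^0+\tau z$ comes from a run once $\tau$ exceeds a small threshold, after possibly scaling $z$ by a small factor. Single steps are realized by their equations. In a piece, Euler's theorem turns positive counts into a walk, and all copies of a period may be placed on one occurrence of its transition.

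**Free pieces.** Let $t$ be the border transition. The counts of $z^0$ give a walk $t\pi t$, with all periods placed in $\pi$. The counts of $z$ give a closed walk $\gamma$ at the target of $t$, and $\gamma$ contains $t$. We play $t\gamma^\tau\pi t$.

At the entry, each of $L,R$ is at least $\tau$ or has its actual value. So the first $t$ can be replayed, and likewise the last. Let every free step except the last end in the middle of its gap. The tied factors between free steps have small size, independent of $\tau$, whereas all $g_j\ge\tau$. So the whole walk can be replayed.

**Tied pieces.** Suppose $L$ is bounded at the entry, so that $R$ is unbounded there. By (∗), the piece is not stuck. It therefore has a generator of positive progress, because on $C$ its total progress equals $L_{\rm exit}\ge0$.

We construct a small closed walk $\alpha$ at the entry state. It has positive progress and can be played from the actual entry value of $L$ whenever $g$ and $R$ are large enough.

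Take the actual run from the entry up to the first configuration with $L\ge H$, which exists by (∗). Delete loops between equal pairs (state, $L$). In each step, drop the periods with $L=L'=0$, and cap the other multiplicities at $H$. The result is small and still reaches $L\ge H$.

A positive generator yields a simple cycle that has positive progress when it carries at most $s^2+1$ copies of one period. Since $H=10s^3$, we can reach this cycle along a simple path and play it. Repeat it $2s^2+1$ times, and return to the entry state along a simple path. This is $\alpha$.

If $R$ is bounded at the entry, construct $\alpha$ symmetrically. If neither is bounded, let $\alpha$ be empty. Reversing time gives a closed walk $\beta$ at the exit with the corresponding properties.

Scale $z$, once for all pieces, so that its counts exceed those of $\alpha$ and $\beta$ together, and its positive values of $L,R$ exceed their absolute progress. The remaining counts form a closed walk $\gamma$ at the exit state. The counts of $z^0$ form a walk $\pi$ from the entry to the exit. We play

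$$\alpha^\tau\,\pi\,\gamma^\tau\,\beta^\tau .$$

By the progress equation, this walk ends at the prescribed exit.

Before each copy of $\alpha$, a coordinate that is unbounded at the entry is at least $\tau$, and a bounded one is at least its actual entry value. So $\alpha^\tau$ can be played, and afterwards $L,R\ge\tau$. Symmetrically, $\beta^\tau$ can be played, and it starts with $L,R\ge\tau$. Along $\pi\gamma^\tau$, the pebble stays within a small distance, independent of $\tau$, of the interval between these two positions. So this part can be played as well.

We have built a run with the gaps and tallies of $z^0+\tau z$, for a small $\tau$. It accepts, because $z^0$ satisfies acceptance and $\Phi(z)=0$. This proves Lemma 6, and with it Lemma 4(c). ∎
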